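\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\RC}{\mathrm{RC}}
\newcommand{\MA}{\mathrm{MA}_{\omega_1}}
\newcommand{\BIP}{\mathrm{BIP}}
\newcommand{\SBP}{\mathrm{SBP}}
\newcommand{\NSP}{\mathrm{NSP}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}

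\title[Maximal forcing axioms for Rado's Conjecture]{Maximal forcing axioms for Rado's Conjecture and its Baire version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang showed that the strong Baire Rado's Conjecture is compatible with the forcing axiom for Baire indestructibly proper posets. We prove the optimal form of this theorem and its analogue for the full Rado's Conjecture. From a supercompact cardinal we obtain a model of the strong Baire Rado's Conjecture in which the forcing axiom holds for a poset if and only if the poset preserves Baire trees of size $\aleph_1$. We also obtain a model of Rado's Conjecture in which the forcing axiom holds for a poset if and only if the poset specializes no nonspecial tree. In the second model the P-ideal dichotomy, Suslin's Hypothesis and Baumgartner's Axiom hold, and the strong Baire Rado's Conjecture fails. Finally we show that the corresponding maximal axiom for the plain Baire Rado's Conjecture refutes that conjecture.
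\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{definition}
In this paper a \emph{tree} is a partial order $(T,<)$ in which the predecessors of each node $t$ form a well-ordered set of countable order type $\hgt(t)$. A \emph{subtree} is any subset with the induced order.
\begin{enumerate}
\item $T$ is \emph{special} if it is a union of countably many antichains.
\item A set $D\subset T$ is \emph{open} if it is closed upwards, and \emph{dense} if every node has an extension in $D$.
\item $T$ is \emph{Baire} if it is nonempty, every node has two incomparable extensions, and every countable intersection of dense open sets is dense.
\end{enumerate}
\end{definition}

\begin{remark}
Given the first two requirements in (3), the third says that forcing with $T$ adds no $\omega$-sequence of ordinals. Baire trees are nonspecial. In \cite{Zhang}, trees also have a root and do not split at limit levels. This makes no difference here. A Baire tree embeds densely into the tree of its bounded downward closed chains, which has both properties, and the Baire subtrees that we produce are downward closed.
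\end{remark}

\begin{definition}
We consider three reflection principles.
\begin{itemize}
\item $\RC$ (Rado's Conjecture): every nonspecial tree has a nonspecial subtree of size $\aleph_1$.
\item $\RC^B$: every Baire tree has a nonspecial subtree of size $\aleph_1$.
\item $s\RC^B$: every Baire tree has a Baire subtree of size $\aleph_1$.
\end{itemize}
\end{definition}

\begin{definition}
$\MA(P)$ says that for every $p\in P$ and every family of $\aleph_1$ dense subsets of $P$, some filter containing $p$ meets all of them. For a class $\Gamma$, $\MA(\Gamma)$ says that $\MA(P)$ holds for all $P\in\Gamma$.
\end{definition}

Todor\v{c}evi\'{c} \cite{T83} proved that $\RC$ is consistent relative to a supercompact cardinal. Even $\RC^B$ contradicts Martin's Axiom for $\aleph_1$ dense sets, and Zhang asked which fragments of the standard forcing axioms are compatible with it. Call a poset \emph{Baire indestructibly proper} ($\BIP$) if it is proper and remains proper after forcing with any Baire tree.

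\begin{theorem}[Zhang \cite{Zhang}]\label{zhang}
If there is a supercompact cardinal, then $s\RC^B+\MA(\BIP)$ holds in a proper forcing extension. Moreover, $\MA(\BIP)$ refutes $\RC$.
\end{theorem}

Less is known about the full conjecture. Honzik \cite{H26} recently added a random version of the Mitchell model to the two models of $\RC$ previously in the literature, the L\'evy and Mitchell collapses. He leaves open whether $\RC+2^{\aleph_0}=\aleph_2$ is consistent with Suslin's Hypothesis or with Baumgartner's Axiom; see also \cite{H25}.

Our model for an optimal answer to Zhang's question is Martin's Maximum \cite{FMS}. There a preservation property that is necessary for $\MA(P)$ turns out to be consistently sufficient.

\begin{definition}
A poset $P$ is \emph{small Baire preserving} ($\SBP$) if it forces that every ground model Baire tree of size $\aleph_1$ remains Baire. It is \emph{nonspecial preserving} ($\NSP$) if it forces that every ground model nonspecial tree, of any size, remains nonspecial.
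\end{definition}

Our main results are the following two theorems.

\begin{theorem}\label{mainB}
If there is a supercompact cardinal, then there is a forcing extension in which $s\RC^B$ holds and, for every poset $P$,
\[ \MA(P)\iff P\in\SBP. \]
\end{theorem}

Every $\BIP$ poset preserves all Baire trees \cite[Section 1]{Zhang}, so $\MA(\SBP)$ implies $\MA(\BIP)$. The new axiom covers improper posets, and it does not follow from $s\RC^B+\MA(\BIP)$ (Proposition \ref{strict}). The class $\SBP$ cannot be enlarged, since the implication from left to right is a theorem of ZFC (Lemma \ref{necessary}).

\begin{theorem}\label{mainN}
If there is a supercompact cardinal, then there is a forcing extension in which $\RC$ holds and, for every poset $P$,
\[ \MA(P)\iff P\in\NSP. \]
\end{theorem}

Here the implication from left to right follows from $\RC$, so this class cannot be enlarged either. The theorem settles the two questions of Honzik just mentioned.

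\begin{cor}\label{consequences}
Relative to a supercompact cardinal, $\RC$ is consistent with the conjunction of $2^{\aleph_0}=\aleph_2$, $\MA(\sigma\text{-linked})$, the P-ideal dichotomy, Suslin's Hypothesis, Baumgartner's Axiom and $\neg s\RC^B$. In particular, neither of $\RC$ and $s\RC^B$ implies the other.
\end{cor}

Under $\RC^B$, a poset with $\MA(P)$ specializes no Baire tree. One might hope that this condition too is consistently sufficient, which would give one axiom above both of the previous ones. This is false, even for proper posets.

\begin{theorem}\label{noLargest}
The conjunction of $\MA(\mathrm{proper}\cap\NSP)$ and $\MA(\BIP)$ refutes $\RC^B$. Hence so does the forcing axiom for proper posets that specialize no Baire tree.
\end{theorem}

The remaining sections are as follows.
\begin{itemize}
\item In Section \ref{local} we characterize $\NSP$ and $\SBP$ by conditions on countable models.
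\item In Section \ref{consistency} we iterate these conditions and prove Theorems \ref{mainB} and \ref{mainN}.
\item In Section \ref{separating} we separate $\RC$ from $s\RC^B$ and prove Theorem \ref{noLargest}.
\item In Section \ref{strength} we derive consequences of the two axioms and prove Corollary \ref{consequences}.
\end{itemize}

We close the introduction with two elementary lemmas.

\begin{lemma}\label{necessary}
If $\MA(P)$ holds, then $P$ preserves all nonspecial trees of size $\aleph_1$ and all Baire trees of size $\aleph_1$.
\end{lemma}

\begin{proof}
Let $|T|=\aleph_1$. If $p$ forces that $\dot g:T\to\omega$ is injective on chains, then a filter containing $p$ and deciding every $\dot g(t)$ specializes $T$.

Suppose $p$ forces that the sets $\dot D_n$ are dense open and that no node above $t_0$ lies in all of them. Take a filter $F\ni p$ which, for all $s$ and $n$, forces some particular extension of $s$ into $\dot D_n$, and which, for every $s\geq t_0$, forces $s$ out of some particular $\dot D_n$. The sets $\{s:\exists r\in F\ (r\Vdash s\in\dot D_n)\}$ witness that $T$ is not Baire.
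\end{proof}

\begin{lemma}[Pressing Down Lemma, Todor\v{c}evi\'{c} \cite{T81}]\label{pressing}
Suppose that $r$ maps each non-minimal node of $T$ to one of its predecessors, and that every fibre of $r$ is special. Then $T$ is special.
\end{lemma}

\begin{proof}
Let $c$ be an $\omega$-valued function that specializes each fibre. Colour $t$ by the finite sequence $\langle c(r^i(t)):i<k\rangle$, where $r^k(t)$ is minimal. If $t\leq t'$ have the same colour, then $r^k(t)=r^k(t')$. Downward induction gives $r^i(t)=r^i(t')$ for all $i\leq k$, so $t=t'$.
\end{proof}

\section{Preserving trees one node at a time}\label{local}

Throughout, $\theta\ll\chi$ are sufficiently large regular cardinals. A \emph{model} is a countable elementary submodel of $H(\theta)$ or $H(\chi)$, and $\delta_M=M\cap\omega_1$. We treat two cases in parallel: case (N) leads to Theorem \ref{mainN} and case (B) to Theorem \ref{mainB}.

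\begin{definition}
\leavevmode
\begin{itemize}
\item[(N)] A \emph{test} is any tree $T$. A \emph{requirement} is an antichain $A\subset T$, and $t$ \emph{satisfies} $A$ if $t\notin A$.
\item[(B)] A \emph{test} is a tree $T$ without maximal nodes. A \emph{requirement} is a dense open $D\subset T$, and $t$ \emph{satisfies} $D$ if some $s<t$ is in $D$.
\end{itemize}
Let $M$ be a model containing the test $T$. A node $t$ is \emph{$M$-good} if all its predecessors belong to $M$ and it satisfies every requirement in $M$.
\end{definition}

\begin{observation}\label{obs}
Let $t$ be $M$-good.
\begin{enumerate}
\item $\hgt(t)=\delta_M$. Indeed, every ordinal below $\gamma=\hgt(t)$ is in $M$. Suppose $\gamma\in M$. In case (N), $t$ does not satisfy level $\gamma$. In case (B), $t$ does not satisfy the set of nodes that either have height $>\gamma$ or have no extension of height $>\gamma$.
\item In case (N), if $X\in M$ and $t\in X\subset T$, then some $s<t$ is in $X$. This is because the minimal elements of $X$ form an antichain in $M$.
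\end{enumerate}
\end{observation}

The next lemma is essentially known. For (N) it goes back to Todor\v{c}evi\'{c} (see \cite{Brodsky}). For (B) it is a form of Feng's characterization of distributivity (see \cite[Section 4]{Zhang}).

\begin{lemma}\label{exist}
Let $T,x\in H(\theta)$.
\begin{itemize}
\item[(N)] If $T$ is nonspecial, there are a model $M\ni T,x$ and an $M$-good node.
\item[(B)] If $T$ is Baire and $t_0\in T$, there are a model $M\ni T,x$ and an $M$-good node above $t_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(N) Let $M_t$ be the Skolem hull of $\{T,x\}\cup\{s:s<t\}$. Suppose that no $t$ is $M_t$-good, and choose antichains $A_t\in M_t$ with $t\in A_t$. If $t$ has limit height, choose $r(t)<t$ with $A_t\in M_{r(t)}$. If $t$ has successor height, let $r(t)$ be its immediate predecessor. The fibre over $s$ is covered by the set of immediate successors of $s$ and the countably many antichains in $M_s$. By Lemma \ref{pressing}, $T$ is special.

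(B) Let $b\ni t_0$ be a generic branch of $T$. It has length $\omega_1$, because by induction on $\gamma<\omega_1$ the nodes of height $\geq\gamma$ are dense. In $V[b]$ take a countable $M\prec(H(\theta)^V,\in,b)$ containing $T,x,t_0$. Then $M\in V$, and the node of $b$ of height $\delta_M$ is $M$-good.
\end{proof}

\begin{lemma}\label{decide}
Let $t$ be $M$-good. Let $P\in M$ be a poset, $p\in P\cap M$, and $\tau\in M$ a $P$-name for a requirement. Then some $p'\leq p$ in $M$ forces that $t$ satisfies $\tau$.
\end{lemma}

\begin{proof}
Let $X=\{s\in T:\exists p'\leq p\ (p'\Vdash s\in\tau)\}$, so $X\in M$. If some $s<t$ is in $X$, then $s\in M$, and any witness $p'\in M$ works. In case (B) there is such an $s$, since $X$ is dense open. In case (N), if there is none, then $t\notin X$ by Observation \ref{obs}(2), and $p'=p$ works.
\end{proof}

\begin{definition}\label{good}
A poset $P$ is \emph{$T$-good} if for every model $M\ni P,T$, every $M$-good $t\in T$ and every $p\in P\cap M$, some $q\leq p$ forces that $t$ is $M[\dot G]$-good. In case (N), $P$ is \emph{good} if it is $T$-good for all tests $T$. In case (B), $P$ is \emph{good} if it is $T$-good for all tests $T$ of size at most $\aleph_1$.
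\end{definition}

\begin{remark}
The condition on $M$ depends only on the trace of $M$ on $P\cup T\cup\mathcal P(T)\cup\mathcal P(T\times P)$. As with properness, it is therefore enough to verify it for club many models and a single large $\theta$. It is also invariant under passing to the Boolean completion. In both cases, $P$ is $\omega_1$-good if and only if it is semiproper. So good posets preserve $\omega_1$.
\end{remark}

\begin{lemma}\label{basic}
Let $T$ be a test.
\begin{enumerate}
\item A $T$-good poset preserves that $T$ is nonspecial in case (N), and that $T$ is Baire in case (B).
\item Every countably closed poset is $T$-good.
\item If $P$ is $T$-good and forces that $\dot Q$ is $T$-good, then $P*\dot Q$ is $T$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p$ be a condition and $\langle\tau_n:n<\omega\rangle$ a sequence of names for requirements. By Lemma \ref{exist} there are a model $M$ containing these objects and an $M$-good $t$, which in case (B) may be taken above any given node. Some $q\leq p$ forces that $t$ satisfies every $\tau_n$.

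(2) Every requirement in $M[G]$ is the value of a name for a requirement in $M$. Apply Lemma \ref{decide} to these names in turn and take a lower bound.

(3) Apply the definition first to $M$ and then to $M[G]$.
\end{proof}

We now prove converses to (1). They are modelled on the proofs in \cite{FMS} and \cite{Doebler} that stationary set preserving posets are semiproper under reflection hypotheses.

Suppose $P$ is not $T$-good. Given $p\in P$, call $(M,t)$ a \emph{bad pair} if $M\prec H(\theta)$ is a model containing $P,T,p$, the node $t$ is $M$-good, and $p$ forces that $t$ is not $M[\dot G]$-good. By Fodor's lemma we can fix $p$ so that stationarily many $M$ occur in bad pairs.

Let $U$ be the tree, ordered by end extension, of all sequences
\[ u=\langle(M_\xi,t_\xi):\xi\leq\alpha\rangle\qquad(\alpha<\omega_1) \]
of bad pairs such that the $t_\xi$ are strictly increasing and the $M_\xi$ are $\subset$-increasing and continuous. Write $(M(u),t(u))$ for the last pair of $u$.

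\begin{observation}\label{inside}
Let $G\subset P$ be generic, and let $U_0\subset U$ be downward closed. In $V[G]$, suppose that $N$ is a model containing $G$ and $U_0$, and that $u\in U_0$ is $N$-good. Then $u$ has limit height, so $M(u)$ is a union of countable sets belonging to $N$. Hence $M(u)[G]\subset N$.
\end{observation}

\begin{lemma}\label{converseN}
In case (N), a poset is good if and only if it is in $\NSP$.
\end{lemma}

\begin{proof}
One direction is Lemma \ref{basic}(1). For the other, suppose $P$ is not $T$-good, and let $p$ and $U$ be as above. We show that $U$ is nonspecial and that $p$ forces it to be special.

Let $A_n$ ($n<\omega$) be antichains of $U$. Take a model $N\prec H(\chi)$ containing $\langle A_n:n<\omega\rangle$ and the objects above, such that $M=N\cap H(\theta)$ occurs in a bad pair $(M,t)$. Put $U_t=\{u\in U\cap N:t(u)<t\}$. Observation \ref{obs}(2), applied to $\{t(w):w\in X\}$, gives:
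\begin{itemize}
\item[$(\dagger)$] if $X\in N$, $X\subset U$, and some $w\in X$ has $t(w)=t$, then $X\cap U_t\neq\emptyset$.
\end{itemize}
In particular $U_t\neq\emptyset$. If $u\in U_t$, then $u^\frown(M,t)\in U$. So by $(\dagger)$, for each $x\in M$ there is $w>u$ in $U_t$ with $x\in M(w)$.

Enumerate $M$ as $\{x_n:n<\omega\}$ and pick $u_0\in U_t$. Suppose $u_n\in U_t$ is given. If some $w>u_n$ in $A_n$ has $t(w)=t$, use $(\dagger)$ to find $u_n'>u_n$ in $A_n\cap U_t$. Otherwise let $u_n'=u_n$. Choose $u_{n+1}>u_n'$ in $U_t$ with $x_n\in M(u_{n+1})$. Then $u=(\bigcup_nu_n)^\frown(M,t)$ is in $U$. If $u$ were in $A_n$, then $u_n'<u$ would be in $A_n$ too. So the $A_n$ do not cover $U$, and $U$ is nonspecial.

Let $G\ni p$ be generic and suppose that $U$ is nonspecial in $V[G]$. There, take a model $N\ni G,U,T$ and an $N$-good $u\in U$. Let $A\in M(u)[G]$ be an antichain of $T$. By Observation \ref{inside}, $\{w\in U:t(w)\in A\}$ is an antichain in $N$, so $t(u)\notin A$. Thus $t(u)$ is $M(u)[G]$-good, although $(M(u),t(u))$ is bad.
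\end{proof}

For the supercompactness argument we need a bound on the trees that matter.

\begin{lemma}\label{bound}
If an infinite poset $P$ is not in $\NSP$, then this is witnessed by a tree of size at most $2^{|P|}$.
\end{lemma}

\begin{proof}
Suppose $T$ is nonspecial and $p$ forces that $\dot g:T\to\omega$ is injective on chains. Let $\Sigma$ be the tree of those countable sequences of successor length whose entries are nice names for natural numbers that $p$ forces to be pairwise distinct. Then $|\Sigma|\leq2^{|P|}$, and $p$ forces that evaluating the last entry specializes $\Sigma$. The map $t\mapsto\langle\dot g(s):s\leq t\rangle$ is strictly increasing from $T$ to $\Sigma$, so $\Sigma$ is nonspecial.
\end{proof}

In case (B) the converse uses the following strengthening of $s\RC^B$.
\begin{itemize}
\item[$(*)$] For every Baire tree $U$, every large regular $\chi$ and every $x\in H(\chi)$, there is $W\prec H(\chi)$ of size $\aleph_1$ such that $\omega_1\cup\{U,x\}\subset W$ and $U\cap W$ is Baire.
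\end{itemize}

\begin{lemma}\label{converseB}
Assume $(*)$. In case (B), a poset is good if and only if it is in $\SBP$.
\end{lemma}

\begin{proof}
Again one direction is Lemma \ref{basic}(1). Suppose that $P\in\SBP$ is not $T$-good, where $|T|\leq\aleph_1$, and fix $p$ as above. Call $s\in T$ \emph{rich} if stationarily many $M$ occur in a bad pair $(M,t)$ with $s<t$.

\begin{claim}
There is $s_0\in T$ such that every $s\geq s_0$ is rich.
\end{claim}

\begin{proof}
Otherwise the set $D$ of nodes that are not rich is dense open. Choose clubs $C_s$ ($s\in D$) witnessing this. Take a model $N\prec H(\chi)$ containing $\langle C_s:s\in D\rangle$ such that $M=N\cap H(\theta)$ occurs in a bad pair $(M,t)$. Some $s<t$ is in $D\cap N$. Then $M\in C_s$, a contradiction.
\end{proof}

Form $U$ using only the bad pairs $(M,t)$ with $s_0<t$. By richness, $U\neq\emptyset$ and:
\begin{itemize}
\item[$(\ddagger)$] if $u\in U$, $s\geq t(u)$ and $x\in H(\theta)$, then some one-step extension $w$ of $u$ has $t(w)>s$ and $x\in M(w)$.
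\end{itemize}
In particular every node of $U$ has two incomparable extensions.

\begin{claim}
$U$ is Baire.
\end{claim}

\begin{proof}
Let $u_0\in U$ and let $E_n\subset U$ be dense open. Since $t(u_0)$ is rich, there is a model $N\prec H(\chi)$ containing these objects such that $M=N\cap H(\theta)$ occurs in a bad pair $(M,t)$ with $t(u_0)<t$.

Suppose that $u\in U\cap N$, $t(u)<t$, and $E\in N$ is dense open in $U$. Let $D$ consist of those $s\in T$ that are incomparable with $t(u)$ or satisfy $s\geq t(w)$ for some $w>u$ in $E$. By $(\ddagger)$, $D$ is dense open, and $D\in M$. So some $s<t$ is in $D$. This $s$ is in $N$ and is comparable with $t(u)$. Hence there is $w>u$ in $E\cap N$ with $t(w)<t$.

Apply this in turn to the sets $E_n$ and to the dense open sets $\{w:x\in M(w)\}$ for $x\in M$. We obtain $u_0<u_1<\cdots$ such that $(\bigcup_nu_n)^\frown(M,t)$ is a node of $U$ lying in every $E_n$.
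\end{proof}

Apply $(*)$ to $U$ with $x=T$, and let $U_0=U\cap W$. Then $U_0$ is a downward closed Baire tree of size $\aleph_1$, and $T\subset W$. By $(\ddagger)$ and elementarity, if $u\in U_0$ and $s\geq t(u)$, then some $w>u$ in $U_0$ has $t(w)>s$.

Let $G\ni p$ be generic. Since $P\in\SBP$, the tree $U_0$ is Baire in $V[G]$. There, take a model $N\ni G,U_0,T$ and an $N$-good $u\in U_0$. Let $D\in M(u)[G]$ be dense open in $T$. Then $\{w\in U_0:t(w)\in D\}$ is dense open in $U_0$, and it belongs to $N$ by Observation \ref{inside}. So it contains some $w<u$, and $t(u)$ satisfies $D$. Thus $t(u)$ is $M(u)[G]$-good, a contradiction.
\end{proof}

\section{Consistency of $s\RC^B+\MA(\SBP)$ and of $\RC+\MA(\NSP)$}\label{consistency}

We use revised countable support in the form due to Donder and Fuchs \cite{Fuchs}, as presented in \cite{VAS}. Let $\langle\B_\alpha:\alpha\leq\eta\rangle$ be a sequence of complete Boolean algebras, each a complete subalgebra of the later ones, with $\B_0$ trivial. Write $h_\alpha(b)=\bigwedge\{c\in\B_\alpha:b\leq c\}$.

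\begin{definition}
Let $\lambda\leq\eta$ be a limit ordinal. A \emph{thread} is a function $f\in\prod_{\alpha<\lambda}\B_\alpha^+$ with $h_\alpha(f(\beta))=f(\alpha)$ for $\alpha\leq\beta<\lambda$. It is \emph{revised} if it is eventually constant or some $f(\alpha)$ forces $\cf(\lambda)=\omega$. The sequence is an \emph{RCS iteration} if each such $\B_\lambda$ is the completion of the set of revised threads, ordered pointwise. Here the elements of the earlier algebras are identified with the eventually constant threads.
\end{definition}

For a revised thread $f$ we have $h_\alpha(f)=f(\alpha)$ and $f=\bigwedge_{\alpha<\lambda}f(\alpha)$ in $\B_\lambda$. We also need the usual properties of quotients, which hold for any chain of complete subalgebras. Let $G_\alpha\subset\B_\alpha$ be generic, and write $[b]$ for the class of $b$ modulo $G_\alpha$.

\begin{fact}[see {\cite[Section 4]{VAS}}]\label{quotients}
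Let $\alpha\leq\beta\leq\gamma$.
\begin{enumerate}
\item In $V[G_\alpha]$, $\B_\beta/G_\alpha$ is a complete subalgebra of the complete algebra $\B_\gamma/G_\alpha$. The projection is $[b]\mapsto[h_\beta(b)]$, and we denote it by $h_\beta$ as well. Forcing with $\B_\gamma/G_\alpha$ is equivalent to forcing with $\B_\beta/G_\alpha$ and then with $\B_\gamma/G_\beta$.
\item $[b]\neq0$ if and only if $h_\alpha(b)\in G_\alpha$.
\item If $a\in\B_\alpha$ forces that $\dot x$ is a nonzero element of $\B_\beta/\dot G_\alpha$, then there is a unique $b\leq a$ in $\B_\beta$ with $a\Vdash[b]=\dot x$. It satisfies $h_\alpha(b)=a$.
\end{enumerate}
\end{fact}

The following lemma holds in both cases (N) and (B). Its proof follows Shelah's proof for semiproperness \cite[Chapter X]{Shelah}. Its closest relatives are the preservation theorems for a fixed Suslin tree \cite{AS93,M93,M02} and for a fixed nonspecial Aronszajn tree (\cite[Chapter IX]{Shelah}, \cite{Sch}).

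\begin{lemma}[Iteration Lemma]\label{iteration}
Let $\langle\B_\alpha:\alpha\leq\eta\rangle$ be an RCS iteration. Suppose that, for all $\alpha<\eta$, $\B_\alpha$ forces that $\B_{\alpha+1}/\dot G_\alpha$ is good, and $\B_{\alpha+1}$ forces $|\B_\alpha|\leq\aleph_1$. Then for all $\alpha\leq\beta\leq\eta$, $\B_\alpha$ forces that $\B_\beta/\dot G_\alpha$ is good.
\end{lemma}

\begin{proof}
We use induction on $\beta$. The successor step is Lemma \ref{basic}(3), so let $\beta=\lambda$ be a limit. By the same lemma and the induction hypothesis, it is enough to treat all sufficiently large $\alpha<\lambda$.

If $\cf(\lambda)\leq|\B_\gamma|$ for some $\gamma<\lambda$, then $\B_{\gamma+1}$ forces $\cf(\lambda)\leq\omega_1$. Otherwise every $\B_\gamma$ with $\gamma<\lambda$ preserves $\cf(\lambda)$. Fix a large $\alpha<\lambda$, work in $V[G_\alpha]$, and put $\Q_\beta=\B_\beta/G_\alpha$. Then one of the following holds:
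\begin{enumerate}
\item[(a)] $\cf(\lambda)=\omega$;
\item[(b)] $\cf(\lambda)=\omega_1$;
\item[(c)] $\cf(\lambda)>\omega$ and $|\Q_\beta|<\cf(\lambda)$ for all $\beta<\lambda$.
\end{enumerate}

Let $D$ be the set of all $[f]$, where $f$ is a revised thread of length $\lambda$ with $f(\alpha)\in G_\alpha$. It is dense in $\Q_\lambda^+$. A generic filter containing $h_\beta(d)$ for cofinally many $\beta<\lambda$ contains $d$, for every $d\in D$. In cases (b) and (c), no condition in any $\Q_\beta$ with $\beta<\lambda$ forces $\cf(\lambda)=\omega$; in (b) this is because $\Q_\beta$ preserves $\omega_1$. So in these two cases $D\subset\bigcup_{\beta<\lambda}\Q_\beta$.

\begin{claim}\label{fusion}
Suppose $\alpha=\alpha_0<\alpha_1<\cdots<\lambda$, $q_n\in\Q_{\alpha_n}^+$, and $h_{\alpha_n}(q_{n+1})=q_n$ for all $n$. Then the $q_n$ have a nonzero lower bound in $\Q_\lambda$.
\end{claim}

\begin{proof}
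Let $\mu=\sup_n\alpha_n$. For $\alpha\leq\beta<\mu$ let $x_\beta=h_\beta(q_n)$, where $\alpha_n\geq\beta$. Choose $a\in G_\alpha$ forcing that $\cf(\mu)=\omega$ and that $\langle\dot x_\beta:\alpha\leq\beta<\mu\rangle$ is a thread through the quotients. In $V$, let $f(\beta)\leq a$ be the element of $\B_\beta$ with $a\Vdash[f(\beta)]=\dot x_\beta$. For $\beta<\alpha$ let $f(\beta)=h_\beta(a)$. By the uniqueness in Fact \ref{quotients}(3), $f$ is a thread. It is revised because $f(\alpha)=a$. So $f\in\B_\mu$, and $[f]$ is as required.
\end{proof}

Fix a test $T$, of size at most $\aleph_1$ in case (B). Let $M$ be a model containing $T$, $D$ and $\langle\Q_\beta:\alpha\leq\beta\leq\lambda\rangle$. Let $t$ be $M$-good and let $p\in D\cap M$. Choose $\alpha=\alpha_0<\alpha_1<\cdots$ in $M$, cofinal in $M\cap\lambda$. In case (a) this sequence is cofinal in $\lambda$. Write $H_n$ for the generic filter on $\Q_{\alpha_n}$.

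\begin{claim}\label{nogrowth}
In cases (b) and (c), if $t$ is $M[H_n]$-good, then every ordinal in $M[H_n]\cap\lambda$ is below some $\alpha_m$.
\end{claim}

\begin{proof}
In case (b), $M$ contains an increasing cofinal map from $\omega_1$ to $\lambda$, and $M[H_n]\cap\omega_1=\hgt(t)=\delta_M$. In case (c), the possible values of a name in $M$ for an ordinal below $\lambda$ are bounded by an ordinal in $M\cap\lambda$.
\end{proof}

Let $\langle\tau_n:n<\omega\rangle$ list the $\Q_\lambda$-names for requirements that belong to $M$. We construct $q_n\in\Q_{\alpha_n}^+$ and $\Q_{\alpha_n}$-names $\dot p_n$ such that:
\begin{enumerate}
\item $q_0=1$, $\dot p_0=\check p$, and $h_{\alpha_n}(q_{n+1})=q_n$;
\item $q_n$ forces that $t$ is $M[\dot H_n]$-good, $\dot p_n\in D\cap M[\dot H_n]$, and $h_{\alpha_n}(\dot p_n)\in\dot H_n$;
\item $q_{n+1}$ forces that $\dot p_{n+1}\leq\dot p_n$ and that $\dot p_{n+1}$ forces, in $\Q_\lambda/\dot H_n$, that $t$ satisfies $\tau_n$.
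\end{enumerate}

Given $q_n$ and $\dot p_n$, work in the extension by some $H_n\ni q_n$. The poset $\{d\in D:h_{\alpha_n}(d)\in H_n\}$ is equivalent to $\Q_\lambda/H_n$. By Lemma \ref{decide} for the model $M[H_n]$, this poset has an element $p_{n+1}\leq p_n$ in $M[H_n]$ forcing that $t$ satisfies $\tau_n$. The class of $h_{\alpha_{n+1}}(p_{n+1})$ in $\Q_{\alpha_{n+1}}/H_n$ is nonzero and belongs to $M[H_n]$. This quotient is good by the induction hypothesis. So some $r$ below that class forces that $t$ is $M[H_{n+1}]$-good. Choose names $\dot p_{n+1}$ and $\dot r$ by the maximum principle, and let $q_{n+1}\leq q_n$ represent $\dot r$ as in Fact \ref{quotients}(3). This completes the construction.

Let $q$ be the lower bound given by Claim \ref{fusion}, and let $H\ni q$ be generic for $\Q_\lambda$. For $m\geq n$ we have $h_{\alpha_m}(p_n)\geq h_{\alpha_m}(p_m)\in H$. In case (a) it follows that $p_n\in H$. In cases (b) and (c), the least $\beta$ with $p_n\in\Q_\beta$ belongs to $M[H_n]\cap\lambda$. By Claim \ref{nogrowth}, $p_n=h_{\alpha_m}(p_n)$ for large $m$, so again $p_n\in H$.

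Thus $p\in H$, and $t$ satisfies every $\tau_n^H$. Hence $q\leq p$, and $q$ forces that $t$ is $M[\dot H]$-good.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainB} and \ref{mainN}]
Fix one of the two cases. Let $\kappa$ be supercompact and let $\ell:\kappa\to V_\kappa$ be a Laver function \cite{Laver}. Define an RCS iteration $\langle\B_\alpha:\alpha\leq\kappa\rangle$ by letting $\B_{\alpha+1}$ be the completion of
\[ \B_\alpha*\dot Q_\alpha*\Coll(\omega_1,\B_\alpha). \]
Here $\dot Q_\alpha=\ell(\alpha)$ if this is a $\B_\alpha$-name for a good poset, and $\dot Q_\alpha$ is trivial otherwise. Lemma \ref{iteration} applies, so $\omega_1$ is preserved. All $\B_\alpha$ with $\alpha<\kappa$ lie in $V_\kappa$, so $\bigcup_{\alpha<\kappa}\B_\alpha$ is dense in $\B_\kappa$. Let $G\subset\B_\kappa$ be generic.

\begin{claim}\label{lift}
In $V[G]$, let $P$ be good, $p\in P$, and $Y$ a transitive set with $P\in Y$. In some generic extension of $V[G]$ there is an elementary embedding $j:V[G]\to\mathcal M[G][g][K]$ with critical point $\kappa$ such that:
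\begin{enumerate}
\item $\mathcal M[G]\subset V[G]$ is transitive and contains $Y$;
\item $g\ni p$ is $P$-generic over $V[G]$, and $K$ is generic for a poset that is good in $\mathcal M[G][g]$;
\item $j\restriction Y\in\mathcal M[G][g][K]$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\dot P$ be a name for $P$ that is forced to be good. Take a very large $\lambda$ and a $\lambda$-supercompactness embedding $j:V\to\mathcal M$ with $j(\ell)(\kappa)=\dot P$. It is forced that $\mathcal M[\dot G]$ is closed under $\lambda$-sequences in $V[\dot G]$. Goodness of $\dot P$ is decided by sets of bounded size: in case (B) by its definition, and in case (N) by Lemmas \ref{converseN} and \ref{bound}. So $\dot P$ names a good poset in $\mathcal M$ as well.

It follows that $j(\B_\kappa)$ factors as $\B_\kappa*\dot P*\dot R$, where $\dot R$ is the collapse at stage $\kappa$ followed by the rest of the iteration. By Lemmas \ref{basic} and \ref{iteration} in $\mathcal M$, $\dot R$ is forced to be good. Let $g*K$ be generic for $P*\dot R$ over $V[G]$, with $p\in g$. Since $j$ is the identity on $\bigcup_{\alpha<\kappa}\B_\alpha$, it lifts by $j(\sigma^G)=j(\sigma)^{G*g*K}$. The restriction of $j$ to a set of names for the elements of $Y$ belongs to $\mathcal M$, which gives (3).
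\end{proof}

First we check that $\MA(P)$ holds in $V[G]$ for every good $P$. Let $p\in P$ and let $D_\xi$ ($\xi<\omega_1$) be dense. In the claim, $j''g$ belongs to the target model. It generates a filter on $j(P)$ that contains $j(p)$ and meets every $j(D_\xi)$. By elementarity, the required filter exists in $V[G]$.

Next let $T\in V[G]$ be nonspecial in case (N), or Baire in case (B). Let $T,x\in H=H(\chi)^{V[G]}$. Apply the claim with $P=\Coll(\omega_1,H)$ and $H\in Y$. The tree $T$ is nonspecial, respectively Baire, in $\mathcal M[G]$. By Lemma \ref{basic}(1),(2) it remains so in $\mathcal M[G][g]$. There it has size $\aleph_1$, so by Lemma \ref{basic}(1) it remains so in $\mathcal M[G][g][K]$.

In this last model, $W=j''H$ is an elementary submodel of $j(H)$ of size $\aleph_1$. It includes $\omega_1\cup\{j(T),j(x)\}$, and $W\cap j(T)=j''T$ is isomorphic to $T$. By elementarity, $V[G]$ satisfies $\RC$ in case (N), and it satisfies $(*)$, hence $s\RC^B$, in case (B).

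In case (B), Lemma \ref{converseB} now gives $\MA(\SBP)$, and the converse implication is Lemma \ref{necessary}. In case (N), Lemma \ref{converseN} gives $\MA(\NSP)$. Conversely, if $\MA(P)$ holds, then $P$ preserves nonspecial trees of size $\aleph_1$ by Lemma \ref{necessary}. By $\RC$ it preserves all nonspecial trees.
\end{proof}

\section{Separating $\RC$ from $s\RC^B$}\label{separating}

For $X\subset\omega_1$ let $T\restriction X=\{t\in T:\hgt(t)\in X\}$. We shall specialize a tree on a generic set of levels without specializing any nonspecial tree of the ground model.

\begin{theorem}[Baumgartner, Malitz and Reinhardt \cite{BMR}]\label{bmr}
Let $T$ be a tree with no uncountable chain. Every uncountable family of pairwise disjoint finite subsets of $T$ has two members $a,b$ such that no node of $a$ is comparable with a node of $b$. Consequently, the poset $S(T)$ of finite partial specializing functions on $T$ is c.c.c.
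\end{theorem}

Fix a tree $T$ with no uncountable chain. The following poset combines $S(T)$ with the interval version of Baumgartner's poset for adding a club by finite conditions \cite{AS83}.

\begin{definition}
A condition in $P_T$ is a pair $p=(I_p,f_p)$ such that:
\begin{enumerate}
\item $I_p$ is a finite set of pairwise disjoint intervals $[\alpha,\beta]$ with $\alpha\leq\beta<\omega_1$;
\item $f_p$ is a finite partial function from $T\restriction X_p$ to $\omega$ that is injective on chains, where $X_p$ is the set of right endpoints of the intervals in $I_p$.
\end{enumerate}
The order is reverse inclusion in both coordinates. We call $p$ \emph{closed} if $\dom f_p$ is downward closed in $T\restriction X_p$. For $r\leq p$ and $\xi<\omega_1$, write $r\leq_\xi p$ if $X_r\setminus X_p\subset\omega_1\setminus\xi$.
\end{definition}

Closed conditions are dense, since the missing nodes can be given new colours.

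\begin{lemma}\label{amalgam}
Let $M\ni T$ be a model, and let $r$ be a closed condition in which $\delta=\delta_M$ is a left endpoint. Put $\bar r=(I_r\cap M,f_r\cap M)$. If $\langle r_\xi:\xi<\omega_1\rangle\in M$ and $r_\xi\leq_\xi\bar r$ for all $\xi$, then $r$ is compatible with $r_\xi$ for some $\xi<\delta$.
\end{lemma}

\begin{proof}
Let $a_\xi$ be the set of nodes in $\dom f_{r_\xi}$ whose height is not in $X_{\bar r}$. These nodes have height $\geq\xi$, so uncountably many of the $a_\xi$ are pairwise disjoint. By Theorem \ref{bmr} and the Dushnik--Miller theorem $\omega_1\to(\omega_1,\omega)^2$, there is a countably infinite $Z\subset\omega_1$ such that nodes of $a_\xi$ and $a_\eta$ are incomparable for distinct $\xi,\eta\in Z$. We may take $Z\in M$, so $Z\subset\delta$. Each node of $\dom f_r$ lies above a node of $a_\xi$ for at most one $\xi\in Z$. So we can fix $\xi\in Z$ such that no node of $a_\xi$ lies below a node of $\dom f_r$.

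We check that the coordinatewise union of $r$ and $r_\xi$ is a condition. The intervals of $r_\xi$ lie below $\delta$, and those in $I_r\setminus I_{\bar r}$ lie in $[\delta,\omega_1)$. The two functions agree on their common domain, which is contained in $M$.

Suppose that $s\in\dom f_{r_\xi}\setminus\dom f_r$ and $t\in\dom f_r\setminus\dom f_{r_\xi}$ are comparable. Since $s\in M$ and $t\notin M$, we have $s<t$. Hence $s\notin a_\xi$, so $\hgt(s)\in X_r$. As $r$ is closed, $s\in\dom f_r$, a contradiction.
\end{proof}

\begin{lemma}\label{PT}
$P_T$ is proper and belongs to $\NSP$.
\end{lemma}

\begin{proof}
Let $M\ni T$ be a model, $\delta=\delta_M$ and $p\in P_T\cap M$. For $\beta\geq\delta$ let $q_\beta$ be obtained from $p$ by adding the interval $[\delta,\beta]$. If $r\leq q_\beta$, then $\bar r\leq p$ and $r\leq_\beta\bar r$.

To see that $q_\delta$ is $M$-generic, let $D\in M$ be dense open and let $r\leq q_\delta$ be a closed condition in $D$. For every $\xi<\delta$ there is $r_\xi\leq_\xi\bar r$ in $D$, namely $r$. By elementarity the same holds for every $\xi<\omega_1$, with a sequence of witnesses in $M$. Lemma \ref{amalgam} gives a member of $D\cap M$ compatible with $r$.

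Now suppose that $U$ is nonspecial and $p$ forces that $\dot g:U\to\omega$ is injective on chains. By Lemma \ref{exist}(N), we can choose $M\ni T,U,p,\dot g$ with an $M$-good node $u\in U$. For $r\in P_T$, $n<\omega$ and $v\in U$, the set
\[ Z(r,n,v)=\{\xi<\omega_1:\exists r'\leq_\xi r\ (r'\Vdash\dot g(v)=n)\} \]
is an initial segment of $\omega_1$. Choose $\beta\geq\delta$ outside all the bounded sets of the form $Z(r,n,u)$ with $r\in M$.

Let $r\leq q_\beta$ be closed and force $\dot g(u)=n$ for some $n$. Then $\beta\in Z(\bar r,n,u)$, so $Z(\bar r,n,u)=\omega_1$. By Observation \ref{obs}(2) there is $v<u$ with $Z(\bar r,n,v)=\omega_1$, and $v\in M$. By Lemma \ref{amalgam}, $r$ is compatible with a condition forcing $\dot g(v)=n$. This is a contradiction.
\end{proof}

\begin{cor}\label{levels}
Assume $\MA(\mathrm{proper}\cap\NSP)$. Let $T$ be a tree of size $\aleph_1$ with no uncountable chain. Then $T\restriction X$ is special for some uncountable $X\subset\omega_1$. Consequently, $T$ has no uncountable chain in any extension preserving $\omega_1$, and $T$ is not Baire. In particular, Suslin's Hypothesis holds and $s\RC^B$ fails.
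\end{cor}

\begin{proof}
Take a filter on $P_T$ that meets the following dense sets: for each $\xi<\omega_1$, the set of $p$ with $X_p\not\subset\xi$; and for each $t\in T$, the set of $p$ such that either $t\in\dom f_p$ or no $r\leq p$ has $\hgt(t)\in X_r$. Let $X$ be the union of the $X_p$ in the filter. The union of the $f_p$ specializes $T\restriction X$.

An uncountable chain generates a branch meeting $T\restriction X$ in an uncountable set, which is impossible while $\omega_1$ is preserved. Forcing with a Baire tree adds an uncountable branch and preserves $\omega_1$, so $T$ is not Baire. Suslin's Hypothesis follows, because a Suslin tree has a Baire subtree.

Finally, let $S\subset\omega_1$ be stationary and co-stationary. The tree $T(S)$ of closed bounded subsets of $S$, ordered by end extension, is Baire \cite[Theorem 23.8]{Jech} and has no uncountable chain. So it has no Baire subtree of size $\aleph_1$.
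\end{proof}

\begin{proof}[Proof of Theorem \ref{noLargest}]
Let $T$ be a subtree of $T(S)$ of size $\aleph_1$. By Corollary \ref{levels}, $T$ has no uncountable chain after forcing with any Baire tree. By Theorem \ref{bmr}, $S(T)$ is c.c.c.\ in every such extension, so $S(T)\in\BIP$. By $\MA(\BIP)$, $T$ is special. Hence $T(S)$ is a counterexample to $\RC^B$. The second assertion holds because neither $\NSP$ posets nor $\BIP$ posets specialize a Baire tree.
\end{proof}

\section{The strength of the two axioms}\label{strength}

\subsection{Closed copies of $\omega_1$}

For regular $\lambda\geq\omega_2$, \emph{Friedman's property} $\mathrm{FP}(\lambda)$ says that every stationary subset of $\lambda\cap\mathrm{cof}(\omega)$ contains a closed copy of $\omega_1$. The counterexample used below is due to Silver; see \cite{Friedman}.

\begin{prop}\label{strict}
$\MA(\SBP)$ implies $\mathrm{FP}(\lambda)$ for all regular $\lambda\geq\omega_2$. Relative to a supercompact cardinal, $s\RC^B+\MA(\BIP)$ is consistent with the failure of $\mathrm{FP}(\omega_2)$.
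\end{prop}

\begin{proof}
Let $S\subset\lambda\cap\mathrm{cof}(\omega)$ be stationary. Let $P$ be the usual poset of countable closed subsets of $S$ with a maximum, ordered by end extension. It adds a closed copy of $\omega_1$ in $S$ and adds no $\omega$-sequence of ordinals.

Let $T$ be Baire of size $\aleph_1$. After forcing with $T$, the cardinal $\lambda$ is still regular, $S$ is still stationary, and the definition of $P$ gives the same poset. So $T\times P$ adds no $\omega$-sequence of ordinals, and $T$ is Baire in $V^P$. Thus $P\in\SBP$, and $\MA(P)$ gives a closed copy of $\omega_1$ in $S$.

For the second assertion, let $\kappa$ be supercompact, and let $V_1$ be an extension of $V$ by $\Coll(\omega,\omega_1)$. In $V_1$, the cardinal $\kappa$ is supercompact and $S=\{\alpha<\kappa:\cf^V(\alpha)=\omega_1^V\}$ is a stationary subset of $\kappa\cap\mathrm{cof}(\omega)$. If $\gamma<\kappa$ has uncountable cofinality in $V_1$, then $E_\gamma=\{\alpha<\gamma:\cf^V(\alpha)=\omega\}$ is stationary in $\gamma$ in $V_1$.

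Force over $V_1$ with Zhang's iteration for Theorem \ref{zhang}, which is proper and turns $\kappa$ into $\omega_2$. The sets $S$ and $E_\gamma$ remain stationary. A closed copy of $\omega_1$ in $S$ with supremum $\gamma$ would be a club disjoint from $E_\gamma$.
\end{proof}

\subsection{The P-ideal dichotomy}

Let $\mathcal I$ be an ideal of countable subsets of a set $S$ that contains the finite sets. It is a \emph{P-ideal} if any countably many members of $\mathcal I$ are almost contained in a single member. A set is \emph{orthogonal} to $\mathcal I$ if it meets each member in a finite set. The \emph{P-ideal dichotomy} says that, for every P-ideal $\mathcal I$, either $S$ is a countable union of sets orthogonal to $\mathcal I$, or $[A]^{\omega}\subset\mathcal I$ for some uncountable $A\subset S$.

We use a variant of Todor\v{c}evi\'{c}'s poset \cite{T00}. Kuzeljevi\'{c} and Todor\v{c}evi\'{c} \cite{KT} earlier forced the dichotomy while keeping almost Suslin trees nonspecial.

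\begin{prop}\label{pid}
$\MA(\NSP)$ implies the P-ideal dichotomy.
\end{prop}

\begin{proof}
Suppose the first alternative fails. Call $\mathcal Z\subset\mathcal I$ \emph{cofinal} if every member of $\mathcal I$ is almost contained in a member of $\mathcal Z$. Put $\mathcal Z[a]=\{z\in\mathcal Z:a\subset z\}$. If a countable union is cofinal, then so is one of its terms. Hence:
\begin{itemize}
\item[$(\circ)$] if $\mathcal Z$ is cofinal and $y\in\mathcal I$, then $\mathcal Z[y']$ is cofinal for some cofinite $y'\subset y$.
\end{itemize}

A condition is a pair $p=(e_p,\mathcal X_p)$. Here $e_p$ is an injective partial function from $\omega_1$ to $S$ with range in $\mathcal I$, and $\mathcal X_p$ is a countable family of cofinal sets. Write $\Delta(q,p)=\ran e_q\setminus\ran e_p$. Let $q\leq p$ if $e_q$ end extends $e_p$, $\mathcal X_p\subset\mathcal X_q$, and $\mathcal Z[\Delta(q,p)]\in\mathcal X_q$ for all $\mathcal Z\in\mathcal X_p$.

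By $(\circ)$, if $\mathcal Z$ is cofinal then $\{s\in S:\mathcal Z[\{s\}]\text{ is not cofinal}\}$ is orthogonal to $\mathcal I$. So for each $p$ there is $s\notin\ran e_p$ such that $\mathcal Z[\{s\}]$ is cofinal for all $\mathcal Z\in\mathcal X_p$. Thus $\{p:\dom e_p\not\subset\xi\}$ is dense for every $\xi<\omega_1$. For a filter meeting these sets, the union of the ranges of the $e_p$ witnesses the second alternative. By Lemma \ref{converseN}, it remains to show that the poset is good in case (N).

Let $T$ be a tree, $M$ a model containing $T$ and the poset, $t$ an $M$-good node, and $p_0\in M$ a condition. Let $\langle\tau_n:n<\omega\rangle$ list the names for antichains of $T$ in $M$. Choose $y_0\in\mathcal I$ almost containing every member of $\mathcal I\cap M$. We construct a decreasing sequence of conditions $p_n\in M$ and a decreasing sequence of cofinite sets $y_n\subset y_0$, with $\Delta(p_{n+1},p_n)\subset y_{n+1}$.

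At step $n$, bookkeeping may hand us some $k\leq n$ and $\mathcal Z\in\mathcal X_{p_k}$; every such pair is to be handled at some step. Use $(\circ)$ to find a cofinite $y'\subset y_n$ such that $\mathcal Z[\Delta(p_n,p_k)\cup y']$ is cofinal. If there is no pair to handle, let $y'=y_n$.

\emph{Case 1.} Some $r\leq p_n$ in $M$ with $\Delta(r,p_n)\subset y'$ forces some $s<t$ into $\tau_n$. Put $p_{n+1}=r$ and $y_{n+1}=y'$.

\emph{Case 2.} Otherwise. For $s\in T$ let $\mathcal Z_s$ be the set of $z\in\mathcal I$ such that no $r\leq p_n$ with $\Delta(r,p_n)\subset z$ forces $s\in\tau_n$. If $s<t$ and $z\in\mathcal I\cap M$, then $z\cap y'$ is a cofinite subset of $z$. So it belongs to $M$, and by elementarity it belongs to $\mathcal Z_s$. By elementarity again, $\mathcal Z_s$ is cofinal for every $s<t$. By Observation \ref{obs}(2), $\mathcal Z_t$ is cofinal. Choose a cofinite $y_{n+1}\subset y'$ such that $\mathcal W_n=\mathcal Z_t[y_{n+1}]$ is cofinal, and put $p_{n+1}=p_n$.

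Let $e_q=\bigcup_ne_{p_n}$. Its range is contained in $\ran e_{p_0}\cup y_0$, so it is in $\mathcal I$. Let $\mathcal X_q$ consist of the sets $\mathcal W_n$ together with the sets $\mathcal Z$ and $\mathcal Z[\Delta(q,p_k)]$, for $k<\omega$ and $\mathcal Z\in\mathcal X_{p_k}$. The bookkeeping ensures that all of these are cofinal. So $q$ is a condition below every $p_k$.

If Case 1 held at step $n$, then $q\Vdash t\notin\tau_n$. Suppose Case 2 held, and let $r\leq q$. Pick $z\in\mathcal W_n[\Delta(r,q)]$. Then $\Delta(r,p_n)\subset z\in\mathcal Z_t$, so $r$ does not force $t\in\tau_n$. Again $q\Vdash t\notin\tau_n$. Hence $q$ forces that $t$ is $M[\dot G]$-good.
\end{proof}

\subsection{Baumgartner's Axiom}

A set of reals is \emph{$\aleph_1$-dense} if it meets every nonempty open interval in exactly $\aleph_1$ points. \emph{Baumgartner's Axiom} \cite{B73} says that any two such sets are order isomorphic. We combine the club method of Abraham, Rubin and Shelah \cite{ARS} with the intervals of Section \ref{separating}.

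\begin{prop}\label{ba}
$\MA(\NSP)$ implies Baumgartner's Axiom.
\end{prop}

\begin{proof}
Let $K$ and $L$ be $\aleph_1$-dense. The class $\NSP$ contains $\Coll(\omega_1,\mathbb R)$ and is closed under two-step iteration. So it suffices to find, assuming CH, a poset in $\NSP$ that adds an isomorphism from $K$ onto $L$.

Let $\langle N_\alpha:\alpha<\omega_1\rangle$ be a continuous $\in$-chain of countable elementary submodels of $H(\omega_2)$ with $K,L\in N_0$. By CH, every real and every closed subset of any $\mathbb R^d$ belongs to some $N_\alpha$. The \emph{rank} of a real $x$ is the least $\alpha$ with $x\in N_{\alpha+1}$. Every nonempty open interval contains points of $K$ and of $L$ of each rank.

A condition is a pair $p=(I_p,f_p)$. Here $I_p$ is a finite set of pairwise disjoint intervals $[\alpha,\beta]\subset\omega_1$ whose left endpoints are limit ordinals, and $f_p$ is a finite increasing partial function from $K$ to $L$. We require:
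\begin{enumerate}
\item[(i)] the two points of each pair in $f_p$ have different ranks, called its \emph{lower} and \emph{upper} rank, and different pairs have different upper ranks;
\item[(ii)] if a pair has ranks $\gamma<\gamma'$ and $[\alpha,\beta]\in I_p$, then either $\gamma'<\alpha$, or else $\alpha\leq\gamma$ and $\beta<\gamma'$.
\end{enumerate}
The order is reverse inclusion.

Suppose a point of $K$ or $L$ of rank $\gamma$ is not yet matched. Choose $\gamma'>\gamma$ that is not yet an upper rank, lies above all intervals with left endpoint $\leq\gamma$, and lies below all the other intervals. This is possible because left endpoints are limits. Match the point with a point of rank $\gamma'$ in the appropriate gap. Thus the poset adds an isomorphism.

Suppose that $U$ is nonspecial and $p$ forces that $\dot g:U\to\omega$ is injective on chains. By Lemma \ref{exist}(N), take a model $M$ containing all these objects and an $M$-good $u\in U$. Put $\delta=\delta_M$. The reals in $M$ are those of rank $<\delta$.

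For a condition $s$, numbers $n,k$, a node $v\in U$ and $\gamma<\omega_1$, let $F(s,n,k,v,\gamma)\subset\mathbb R^{2k}$ be the closure of the set of tuples $(x_1,y_1,\dots,x_k,y_k)$ for which some $r\leq s$ satisfies:
\begin{itemize}
\item $r\Vdash\dot g(v)=n$ and $f_r\setminus f_s=\{(x_i,y_i):1\leq i\leq k\}$;
\item all $x_i$ and $y_i$ have rank $\geq\gamma$, and all intervals in $I_r\setminus I_s$ lie in $[\gamma,\omega_1)$.
\end{itemize}
Choose $\beta\geq\delta$ such that the countably many sets $F(s,n,k,u,\delta)$ with $s\in M$ belong to $N_\beta$. Add $[\delta,\beta]$ to $p$, and extend the result to a condition $r$ forcing $\dot g(u)=n$ for some $n$.

Let $\bar r=(I_r\cap M,f_r\cap M)$, so $\bar r\leq p$. Let $a=(x_1,y_1,\dots,x_k,y_k)$ list the pairs of $f_r\setminus f_{\bar r}$ without repetition. By (ii), their lower ranks are $\geq\delta$ and their upper ranks are $>\beta$. In particular $a\in F$, where $F=F(\bar r,n,k,u,\delta)$.

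Group the coordinates of $a$ into blocks $a_0,\dots,a_m$. The block $a_0$ consists of the coordinates of rank $\leq\beta$. For $j\geq1$, the block $a_j$ consists of those of rank $\beta_j$, where $\beta<\beta_1<\dots<\beta_m$. A \emph{box} is a product of open intervals with rational endpoints, called its \emph{sides}. Two boxes are \emph{apart} if their corresponding sides are disjoint. Fix a box $O=O_0\times\dots\times O_m$ around $a$ whose $x_i$-sides are pairwise disjoint and whose $y_i$-sides are pairwise disjoint.

\begin{claim}
For $1\leq j\leq m$ there are boxes $O_j^0,O_j^1\subset O_j$ that are apart, such that $F$ meets $\{a_0\}\times\prod_{j\geq1}O_j^{\sigma(j)}$ for every $\sigma:\{1,\dots,m\}\to2$.
\end{claim}

\begin{proof}
We choose the boxes for $j=m,\dots,1$ in turn. Suppose they are chosen for $i>j$. Let $Z$ be the set of $z\in O_j$ such that $F$ meets $\{(a_0,\dots,a_{j-1},z)\}\times\prod_{i>j}O_i^{\sigma(i)}$ for every $\sigma$. Inductively $a_j\in Z$. The parameters defining $Z$ lie in $N_{\beta_j}$, so there is $z\in Z\cap N_{\beta_j}$. No coordinate of $a_j$ is in $N_{\beta_j}$. So we can choose boxes $O_j^0\ni a_j$ and $O_j^1\ni z$ inside $O_j$ that are apart.
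\end{proof}

Consider the set of $v\in U$ for which there is $z\in O_0$ such that $F(\bar r,n,k,v,0)$ meets $\{z\}\times\prod_{j\geq1}O_j^{\sigma(j)}$ for every $\sigma$. This set belongs to $M$ and contains $u$. By Observation \ref{obs}(2) it contains some $v<u$, and there is a witness $z\in M$ for $v$. No coordinate of $a_0$ is in $M$. So there are boxes $O_0^0\ni a_0$ and $O_0^1\ni z$ inside $O_0$ that are apart.

Put $\sigma(0)=0$. We choose $\sigma(1),\dots,\sigma(m)$ in turn so that the boxes
\[ O^+=\prod_{j\leq m}O_j^{\sigma(j)}\quad\text{and}\quad O^-=\prod_{j\leq m}O_j^{1-\sigma(j)} \]
have the following property: for each $i$, their $x_i$-sides lie in the same order as their $y_i$-sides. This is possible because the upper point of each pair lies in a block $a_j$ with $j\geq1$, its lower point lies in an earlier block, and by (i) each block contains the upper point of at most one pair.

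The open set $O^+$ meets $F$. So it contains the tuple of a condition $r^+\leq\bar r$ that forces $\dot g(u)=n$ and whose new ranks and intervals lie in $[\delta,\omega_1)$. Likewise $O^-$ contains the tuple of a condition $r^-\leq\bar r$ that forces $\dot g(v)=n$. By elementarity we can take $r^-\in M$.

The choice of $O$ and $\sigma$ makes $f_{r^+}\cup f_{r^-}$ an increasing function. All ranks and intervals of $r^-$ lie below $\delta$. So the intervals of the two conditions are equal or disjoint, and (i) and (ii) hold for their union. This union is a condition below $p$ forcing $\dot g(u)=\dot g(v)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
Work in the model of Theorem \ref{mainN}. Every $\sigma$-linked poset is in $\NSP$, as observed more generally in \cite{H26}. Indeed, given a name $\dot g$ for a specializing function, colour $t$ by a pair $(k,n)$ such that some condition in the $k$-th linked piece forces $\dot g(t)=n$. So $\MA(\sigma\text{-linked})$ holds and CH fails. Since $\RC$ implies $2^{\aleph_0}\leq\aleph_2$ \cite{T93}, we have $2^{\aleph_0}=\aleph_2$. The other statements follow from Corollary \ref{levels} and Propositions \ref{pid} and \ref{ba}. That $s\RC^B$ does not imply $\RC$ is part of Theorem \ref{zhang}.
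\end{proof}

We have not addressed the third problem left open in \cite{H26}, which concerns non-free Whitehead groups under $\RC$. We also do not know whether the reflection principle in Theorem \ref{mainB} is redundant.

\begin{question}
Does $\MA(\SBP)$ imply $s\RC^B$?
\end{question}

\end{document}
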